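\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\kr}{{\mathcal R}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\jet}{jet}
\DeclareMathOperator{\rmod}{rmod}
\DeclareMathOperator{\prmod}{pmod}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
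\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Modality in Arbitrary Characteristic]{Modality and Adjacency of Critical Points in Arbitrary Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the right modality of an isolated critical point over an algebraically closed field equals the dimension of its $\mu$--constant stratum. Over the complex numbers this is a theorem of Gabrielov. In positive characteristic it was conjectured by H.\,D.~Nguyen. The classical proof uses that a critical point cannot split into several points on one level, which is false in characteristic $p$. We use instead that a collision of critical points costs only one condition.

The same method shows that modality is superadditive when a critical point splits, also in mixed characteristic. It shows, moreover, that every $\mu$--constant stratum is joined to the generic one by a chain of adjacent strata of all codimensions, which answers a question of Arnold.
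\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $K$ be an algebraically closed field of characteristic $p\ge 0$, and let $f\in K[[x_1,\dots,x_n]]$ have an isolated critical point with Milnor number $\mu$. There are two natural ways to count the moduli of $f$ with respect to coordinate changes. The {\em right modality} $\rmod(f)$ is the largest number of parameters needed to describe the classes of functions near $f$. The {\em proper modality} $\prmod(f)$ is the dimension of the $\mu$--constant stratum in the semiuniversal unfolding. The first number involves all singularities into which $f$ deforms, the second only those with the same Milnor number.

For $K=\C$, Gabrielov \cite{Ga} proved that the two numbers agree. His proof rests on the non-splitting theorem, due to him, to Lazzeri \cite{La} and to L\^e \cite{Le}: if all critical points of a small deformation of $f$ lie on one level, then there is only one critical point. The $\mu$--constant stratum is therefore a fibre of the map which assigns to a function its critical values, and the semicontinuity of fibre dimensions can be applied.

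In positive characteristic, the right modality was introduced by Greuel and Nguyen \cite{GN}, who classified the simple singularities. Nguyen proved the equality $\rmod(f)=\prmod(f)$ for functions of one variable \cite{Ng1} and, by classification, for singularities of modality at most two \cite{Ng2}. In the latter paper he conjectured it in general. These are the cases known to us. The difficulty is that the non-splitting theorem fails. For instance, the polynomial $x^p(x-t)^{p+1}$ has two critical points and only one critical value.

We prove the conjecture, with no restriction on $p$ or $n$ (Theorem \ref{thm:main}). The proof has two parts. We first show that the orbit maps of the right group are separable, so that the codimension of an orbit depends only on the Milnor number (Proposition \ref{prop:orbit}). We then work with the critical points themselves. To bring two points of $n$--space together usually takes $n$ conditions. But the critical points of a family of functions form a complete intersection over the base, and Grothendieck's connectedness theorem shows that one condition is enough (Theorem \ref{thm:collision}). This holds over any complete local domain. We need this generality, since the base will be the closure of a stratum, whose singularities are unknown.

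As the critical points can be made to collide one at a time, we also obtain information on adjacencies, including the case $K=\C$. Arnold asked why every stratum $\mu=\mathrm{const}$ is connected to $A_1$ by a chain of strata of all codimensions, and from which singularities an $A_1$ can be split off \cite[Problem 1975-15]{Ar}. We prove that such chains exist, for every irreducible component of a $\mu$--constant locus. We prove also that a general member of a stratum splits off an $A_1$ if and only if the stratum is adjacent to another one with the same number of moduli (Theorem \ref{thm:chain}).

In the last two sections we follow all critical points of a deformation at once. The sum of their modalities is at most the modality of $f$. This remains true when $f$ is the reduction of a function in characteristic zero (Theorem \ref{thm:sum}), so modality cannot decrease under reduction modulo $p$. Finally, although the locus where all critical values vanish may be strictly larger than its $\mu$--constant part, both have the same dimension (Theorem \ref{thm:values}).

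\section{The Milnor Stratification of the Jet Space}\label{sec:strata}

In this section we recall the two notions of modality and express the proper modality as a codimension in the jet space.

We write $P=K[[x]]=K[[x_1,\dots,x_n]]$ and denote the maximal ideal by $\fm$. For $g\in P$, let $j(g)$ be the ideal generated by the partial derivatives, and let $\mu(g)=\dim_K P/j(g)$. The same notation is used over other fields.

\begin{lemma}\label{lem:mu}
Let $g,g'\in P$.
\begin{enumerate}
\item We have $\mu(g)\ge s$ if and only if $\dim_K P/(j(g)+\fm^s)\ge s$.
\item If $\mu=\mu(g)$ is finite, then $\fm^\mu\subset j(g)$. If, in addition, the partial derivatives of $g'-g$ lie in $\fm^{\mu+1}$, then $j(g')=j(g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Nakayama's lemma, the numbers $\dim_K P/(j(g)+\fm^i)$, $i\ge0$, increase strictly until they reach $\mu(g)$. This gives (1) and the first part of (2). The rest follows from $\fm^{\mu+1}\subset\fm j(g)$ and Nakayama's lemma.
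\end{proof}

Let $J_k=\fm^2/\fm^{k+1}$, which we identify with the space of polynomials having terms of degrees $2,\dots,k$. The connected algebraic group $\kr_k$ of $K$--automorphisms of $P/\fm^{k+1}$ acts on $\fm/\fm^{k+1}$ and on $J_k$. We set
\[
M_{\ge s}=\{g\in J_k\mid \mu(g)\ge s\},\qquad M_s=M_{\ge s}\smallsetminus M_{\ge s+1}.
\]
By Lemma \ref{lem:mu}\,(1), the set $M_{\ge s}$ is closed. It is defined by minors which have integer coefficients, do not depend on $K$, and involve only the $s$--jet of $g$. In particular, $M_s$ is locally closed, and it is $\kr_k$--invariant for $s<k$.

For an irreducible locally closed set $T\subset J_k$ we denote by $\mu(T)$ the smallest value of $\mu$ on $T$. It is attained on a dense open subset.

\begin{definition}\label{def:strata}
(1) A {\em stratum} is an irreducible component $S$ of some $M_s$, $s<k$. Its codimension in $J_k$ is denoted by $c(S)$, and we call
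\[
m(S)=\mu(S)-1-c(S)
\]
its {\em number of moduli}. We say that $S$ is {\em adjacent} to a stratum $S'\neq S$, and write $S\to S'$, if $S\subset\overline{S'}$.

(2) For $f\in\fm^2$ with $\mu(f)<k$, we denote by $c(f)$ the codimension of $M_{\ge\mu(f)}$ in $J_k$ at the point $\jet^kf$. Thus $c(f)$ is the smallest codimension of a stratum containing $\jet^kf$.
\end{definition}

When $k$ is increased, the strata are replaced by their preimages under a linear projection. Hence these notions do not depend on $k$.

\begin{definition}[\cite{GN}, \cite{Ng2}]\label{def:modality}
Let $f\in\fm^2$ have finite Milnor number $\mu$, and let $k\ge2\mu$.

(1) Let $X(r)\subset\fm/\fm^{k+1}$ be the union of the $\kr_k$--orbits of dimension $r$. The {\em right modality} of $f$ is
\[
\rmod(f)=\min_U\,\max_r\,\bigl(\dim (U\cap X(r))-r\bigr),
\]
where $U$ runs through the open neighbourhoods of $\jet^kf$, and $r$ through the integers for which $U\cap X(r)$ is not empty.

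(2) Let $g_1,\dots,g_l\in\fm$ represent a basis of $\fm/\fm j(f)$. Then $f_\lambda=f+\sum\lambda_ig_i$ is the semiuniversal unfolding of $f$ with trivial section. The {\em proper modality} $\prmod(f)$ is the dimension at $0$ of the $\mu$--constant stratum
\[
\Delta_\mu=\{\lambda\in\A^l\mid\mu(f_\lambda)=\mu\}.
\]
\end{definition}

The ideal $j(f)$ is $\fm$--primary, so it needs all of its $n$ generators. Hence $\dim_KP/\fm j(f)=\mu+n$, and
\begin{equation}\label{eq:colength}
l=\dim_K\fm/\fm j(f)=\mu+n-1,\qquad \dim_K\fm^2/\fm j(f)=\mu-1.
\end{equation}

\begin{proposition}\label{prop:pmod}
We have
\[
\prmod(f)=\mu-1-c(f)=\max\{m(S)\mid \jet^kf\in S\}.
\]
\end{proposition}

\begin{proof}
Consider the morphism
\[
\kr_k\times\A^l\longrightarrow\fm/\fm^{k+1},\qquad(\varphi,\lambda)\longmapsto\varphi(\jet^kf_\lambda).
\]
The image of its differential at $(\mathrm{id},0)$ is spanned by $\fm j(f)$ and the $g_i$. So the morphism is smooth at this point, and taking preimages preserves codimensions there. Near this point, the preimage of $M_{\ge\mu}$ is $\kr_k\times\Delta_\mu$. As $M_{\ge\mu}$ has codimension $n+c(f)$ in $\fm/\fm^{k+1}$ at $\jet^kf$, we get $\prmod(f)=l-n-c(f)$. Now use \eqref{eq:colength}.
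\end{proof}

\section{Orbits of the Right Group}\label{sec:orbits}

In positive characteristic an orbit may be larger than the infinitesimal action predicts. This does happen for actions on jets of power series, see \cite{GP}. We show in this section that it does not happen for the right group if the Milnor number is finite. The argument is a variant of the proof of Tougeron's implicit function theorem \cite{To}.

\begin{proposition}\label{prop:orbit}
Let $g\in\fm^2$ with $2\mu(g)\le k$. Then the stabilizer of $\jet^kg$ in $\kr_k$ is smooth, and the orbit of $\jet^kg$ has codimension $\mu(g)-1$ in $J_k$.
\end{proposition}

\begin{proof}
Let $H$ be the stabilizer, as a group scheme. A tangent vector to $H$ at the identity is represented by a derivation $\xi=\sum\xi_i\,\partial/\partial x_i$ with $\xi_i\in\fm$ and $\xi(g)\in\fm^{k+1}$. We extend it to a $K[[t]]$--valued point of $H$.

\smallskip
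{\it Step 1. The $\xi_i$ lie in $j(g)$.} By Lemma \ref{lem:mu}, $\fm^{k+1}\subset j(g)^2$. Hence $\xi(g)=\sum a_i\,\partial g/\partial x_i$ with $a_i\in j(g)$. The partial derivatives form a regular sequence, so the relation $(\xi_i-a_i)_i$ between them is a combination of Koszul relations. Its entries therefore lie in $j(g)$. Using column vectors, we may thus write $(\xi_i)_i=C\,\nabla g$ with an $n\times n$ matrix $C$ over $P$.

\smallskip
{\it Step 2. Integration.} In every characteristic there is an $n\times n$ matrix $Q$ over $K[[x,v]]$, $v=(v_1,\dots,v_n)$, such that
\[
g(x+v)=g(x)+(\nabla g)^Tv+v^TQ(x,v)\,v.
\]
Put $v=t(C+tE)\nabla g$, where $E$ is an unknown matrix over $P[[t]]$. Then
\[
g(x+v)=g+t\,\xi(g)+t^2(\nabla g)^T\bigl(E+(C+tE)^TQ(x,v)(C+tE)\bigr)\nabla g.
\]
In the expression $(C+tE)^TQ(x,v)(C+tE)$, the matrix $E$ occurs only through $tE$. So we can solve the equation
\[
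E=-(C+tE)^TQ(x,v)(C+tE)
\]
by $t$--adic iteration. For this $E$ we have $g(x+v)=g+t\,\xi(g)$, which is congruent to $g$ modulo $\fm^{k+1}$. The entries of $v$ lie in $t\,\fm P[[t]]$, because $j(g)\subset\fm$. Hence $x\mapsto x+v$ is a $K[[t]]$--valued point of $H$ with tangent vector $\xi$.

\smallskip
Since $K[[t]]$ is reduced, this point factors through the smooth group $H_{\mathrm{red}}$. So $H$ and $H_{\mathrm{red}}$ have the same tangent space, and $H$ is smooth. The dimension of the orbit is then the rank of the map $\xi\mapsto\jet^k\xi(g)$, whose image is $\fm j(g)/\fm^{k+1}$. We conclude by \eqref{eq:colength}.
\end{proof}

A stratum is $\kr_k$--invariant, as $\kr_k$ is connected. Thus, for $k\ge2\mu(S)$, the number $m(S)$ is the codimension in $S$ of each of its orbits. In particular, $m(S)\ge0$.

\begin{corollary}\label{cor:rmod}
For $f\in\fm^2$ and $k\ge2\mu(f)$ we have
\[
\rmod(f)=\max\{m(S)\mid\jet^kf\in\overline S\}.
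\]
\end{corollary}

\begin{proof}
The jets with non-zero linear part form a single orbit and contribute $0$. On the open subset $\{\mu\le\mu(f)\}$ of $J_k$, the sets $X(r)$ are the sets $M_s$, by Proposition \ref{prop:orbit}. A sufficiently small neighbourhood of $\jet^kf$ meets exactly those strata whose closure contains $\jet^kf$, and it meets them in dense subsets.
\end{proof}

\section{Collisions in Families of Complete Intersections}\label{sec:collisions}

In this section we consider arbitrary families of zero-dimensional complete intersections. There is no ground field.

Let $A$ be a complete Noetherian local ring with maximal ideal $\fm_A$ and residue field $\kappa$. Let $h=(h_1,\dots,h_n)$ be elements of the maximal ideal of $A[[x]]=A[[x_1,\dots,x_n]]$ such that $\mu=\dim_\kappa\kappa[[x]]/\langle h\rangle$ is finite, and put
\[
B=A[[x]]/\langle h\rangle.
\]
Modulo $\fm_A$ the $h_i$ form a regular sequence, so $B$ is flat over $A$ \cite[Theorem 22.5 and its Corollary]{Ma}. By completeness, $B$ is generated as an $A$--module by finitely many monomials. Hence $B$ is free of rank $\mu$. Its formation commutes with local homomorphisms $A\to A'$ of complete Noetherian local rings.

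For a prime $\fp\subset A$ with residue field $\kappa(\fp)$, the geometric fibre of $B$ at $\fp$ is a finite subscheme of affine $n$--space over $\overline{\kappa(\fp)}$. We call its points the {\em zeros at $\fp$} and denote their number by $\nu(\fp)$. The {\em multiplicity} of a zero is the length of its local ring. The multiplicities add up to $\mu$.

\begin{lemma}\label{lem:mult}
Let $z\in(\fm_A)^{\oplus n}$ satisfy $h(z)=0$. Then the multiplicity of the zero $z \bmod\fp$ equals $\dim_{\kappa(\fp)}\kappa(\fp)[[x]]/\langle h(x+z)\rangle$.
\end{lemma}

\begin{proof}
After a translation we have $z=0$. For every $s$,
\[
\bigl(B/\langle x\rangle^sB\bigr)\otimes_A\kappa(\fp)=\kappa(\fp)[[x]]\big/\bigl(\langle h\rangle+\langle x\rangle^s\bigr).
\]
For $s\ge\mu$, the left-hand side is the local ring of the fibre at the origin. So the right-hand side does not depend on $s\ge\mu$, and the claim follows from Nakayama's lemma.
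\end{proof}

In our applications $h$ is the gradient of a power series. The zeros are then its critical points, and their multiplicities are the Milnor numbers.

\begin{lemma}\label{lem:split}
Let $A$ be a domain, and let $z_1,\dots,z_\nu$ be the zeros at the prime $(0)$, with multiplicities $\mu_1,\dots,\mu_\nu$. Let $A'$ be the $A$--algebra generated by their coordinates. Then the following holds:
\begin{enumerate}
\item $A'$ is a complete local domain, finite over $A$, and $z_i\in(\fm_{A'})^{\oplus n}$.
\item The irreducible components of $\Spec(B\otimes_AA')$ are the sections $Z_i=V(x-z_i)$.
\item The zeros at a prime $\fp'\subset A'$ are the points $z_i\bmod\fp'$. The multiplicity of such a zero is the sum of the $\mu_j$ with $z_j\equiv z_i\bmod\fp'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $z_i$ defines a homomorphism $B\to\overline{\Quot(A)}$, so its coordinates are integral over $A$. A domain which is finite over a complete local ring is complete and local. The homomorphisms $B\to A'$ are finite, hence local. This proves (1).

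By flatness, every component of $\Spec(B\otimes_AA')$ dominates $\Spec A'$. The points of the generic fibre are the $z_i$, which gives (2).

For (3), let $u=(u_1,\dots,u_n)$ and $T$ be new variables. The characteristic polynomial of multiplication by $u\cdot x=\sum u_ix_i$ on the free module $B\otimes_AA'[u]$ is
\[
\prod_{i=1}^\nu(T-u\cdot z_i)^{\mu_i},
\]
as we see on the generic fibre. It commutes with reduction modulo $\fp'$. On every geometric fibre, its linear factors and their exponents give the zeros and their multiplicities.
\end{proof}

Applying (3) to $A/\fp$, we see that $\nu(\fq)\le\nu(\fp)$ whenever $\fp\subset\fq$.

We use Grothendieck's connectedness theorem in the following form, see \cite[Exp.\ XIII, Th\'eor\`eme 2.1]{SGA2} or \cite[Section 19.2]{BS}.

\begin{theorem}[Grothendieck]\label{thm:groth}
Let $R$ be a complete Noetherian local domain, and let $h_1,\dots,h_n$ be elements of its maximal ideal. If $V(h_1,\dots,h_n)$ is the union of two proper closed subsets $Z$ and $Z'$, then
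\[
\dim(Z\cap Z')\ge\dim R-n-1.
\]
\end{theorem}

\begin{theorem}\label{thm:collision}
Let $A$ be a domain of dimension $d$, and let $\nu$ be the number of zeros at the prime $(0)$.
\begin{enumerate}
\item If $\nu\ge2$, there is a prime $\fp$ with $\dim A/\fp=d-1$ and $\nu(\fp)<\nu$. If moreover $h(0)=0$, we can choose $\fp$ such that the multiplicity of the origin is larger at $\fp$ than at $(0)$.
\item There is a prime $\fq$ with $\dim A/\fq\ge d-\nu+1$ and $\nu(\fq)=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We use the notation of Lemma \ref{lem:split}. If $h(0)=0$, we number the zeros such that $z_1=0$. The ring $R=A'[[x]]$ is a complete local domain of dimension $d+n$. Apply Theorem \ref{thm:groth} to $Z=Z_1$ and $Z'=Z_2\cup\dots\cup Z_\nu$. We find an index $i\ge2$ with
\[
\dim A'/\langle z_1-z_i\rangle=\dim(Z_1\cap Z_i)\ge d-1.
\]
Equality holds, since $z_1\neq z_i$. So there is a prime $\fp'\subset A'$ with $\dim A'/\fp'=d-1$ and $z_1\equiv z_i\bmod\fp'$. By Lemma \ref{lem:split}\,(3), there are fewer than $\nu$ zeros at $\fp'$, and $z_1 \bmod \fp'$ has multiplicity at least $\mu_1+\mu_i$. As $A'$ is finite over $A$, the prime $\fp=\fp'\cap A$ has the required properties.

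(2) follows from (1) by induction on $\nu$, replacing $A$ by $A/\fp$.
\end{proof}

\begin{remark}
(1) Connectedness theorems were used in a similar way by Gaffney and Lazarsfeld \cite{GL}, to bound the codimension of the higher ramification loci of a branched covering. There the covering is irreducible and the base is smooth. Here the covering may be reducible and non-reduced, and the base may be arbitrarily singular. The complete intersection property takes the place of those assumptions.

(2) Flatness alone is not sufficient. Let $A=K[[a,b]]$, and take the flat family of subschemes of length two in the plane which consist of the points $(0,0)$ and $(a,ab)$. Its points collide along $a=0$, as the theorem predicts. In contrast, the points $(0,0)$ and $(a,b)$ collide only in codimension two. By the theorem, they cannot be the only zeros of two equations over $A$, whatever multiplicities are assigned to them.
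\end{remark}

\section{Modality and Proper Modality}\label{sec:main}

We now return to the jet space and show that the Milnor number jumps in codimension one. The equality of the two modalities follows by counting the jumps.

\begin{proposition}\label{prop:jump}
Let $T\subset J_k$ be closed and irreducible, and let $g\in T$ have finite Milnor number. Then there is a chain of irreducible closed sets
\[
T=T_0\supset T_1\supset\dots\supset T_e\ni g,\qquad e\ge0,
\]
each of codimension one in the preceding one, such that
\[
\mu(T_0)<\mu(T_1)<\dots<\mu(T_e)=\mu(g).
\]
In particular, $e\le\mu(g)-\mu(T)$.
\end{proposition}

\begin{proof}
By induction it suffices to construct $T_1$, assuming $\mu(T)<\mu(g)$. Let $d=\dim T$. The set $T\cap M_{\ge\mu(T)+1}$ is a proper closed subset of $T$. We have to show that it has dimension at least $d-1$ at $g$.

Let $A$ be the quotient of $\widehat{\mathcal O}_{T,g}$ by a minimal prime such that $\dim A=d$. Since the completion is flat, $\mathcal O_{T,g}\to A$ is injective. Let $G\in A[x]$ be the pull-back of the universal polynomial on $J_k$, and let $h$ be its gradient with respect to $x$. Then $h(0)=0$, and $B$ has rank $\mu(g)$.

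By Lemma \ref{lem:mult}, the origin has multiplicity $\mu(T)<\mu(g)$ at the prime $(0)$. Hence $\nu\ge2$. Theorem \ref{thm:collision}\,(1) gives a prime $\fp$ with $\dim A/\fp=d-1$ such that $G\bmod\fp$ has Milnor number greater than $\mu(T)$. So $\fp$ contains the equations of $M_{\ge\mu(T)+1}$. Thus $A/\fp$ is a quotient of the completed local ring of $T\cap M_{\ge\mu(T)+1}$ at $g$, which proves the claim.
\end{proof}

We can now prove Nguyen's conjecture.

\begin{theorem}\label{thm:main}
Let $K$ be an algebraically closed field of arbitrary characteristic, and let $f\in\fm^2\subset K[[x_1,\dots,x_n]]$ have finite Milnor number. Then
\[
\rmod(f)=\prmod(f)=\mu(f)-1-c(f).
\]
\end{theorem}

\begin{proof}
Let $\mu=\mu(f)$ and $k\ge2\mu$. In view of Proposition \ref{prop:pmod} and Corollary \ref{cor:rmod}, we have to show that $m(S)\le\mu-1-c(f)$ for every stratum $S$ with $\jet^kf\in\overline S$.

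Apply Proposition \ref{prop:jump} to $T=\overline S$ and $g=\jet^kf$. The set $T_e$ passes through $g$ and is contained in $M_{\ge\mu}$. Therefore
\[
c(f)\le\codim T_e=c(S)+e\le c(S)+\mu-\mu(S).
\]
This is the required inequality.
\end{proof}

The formula shows that $\rmod(f)$ does not change when $K$ is replaced by a larger algebraically closed field.

\begin{example}\label{exa:main}
Let $p>0$.

(1) Let $n=1$. A polynomial $\sum_{i\ge2}a_ix^i$ lies in $M_{\ge\mu}$ if and only if $a_i=0$ for all $i\le\mu$ prime to $p$. Hence $c(f)=\mu-1-\lfloor\mu/p\rfloor$, and we recover the formula $\rmod(f)=\lfloor\mu/p\rfloor$ of \cite{Ng1}.

(2) The deformation $x^p(x-t)^{p+1}$ of $x^{2p+1}$ has derivative $x^p(x-t)^p$. For $t\neq0$ there are two critical points, both with Milnor number $p$ and critical value $0$. So the vanishing of all critical values does not force the critical points to collide.

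(3) Let $f=x^a+y^b$, where $a,b>p+1$ are prime to $p$. The Jacobian ideal of $f+t\,x^py$ is $\langle x^{a-1},by^{b-1}+tx^p\rangle$, of colength $(a-1)(b-1)$ for all $t$. The multiplicity drops to $p+1$ for $t\ne0$. Thus the $\mu$--constant stratum in Theorem \ref{thm:main} need not consist of equisingular curves.
\end{example}

\section{Chains of Adjacent Strata}\label{sec:chains}

In this section we apply Proposition \ref{prop:jump} to Arnold's questions on adjacency. We fix a stratum $S$ and take $k\ge2\mu(S)$.

There is exactly one dense stratum. It consists of the singularities of type $A_1$, that is, those with Milnor number $1$, unless $p=2$ and $n$ is odd. In the excluded case the Hessian matrix is alternating of odd size, and the Milnor number $1$ does not occur.

If $S\to S'$, then $\mu(S')<\mu(S)$, since $S$ and $S'$ cannot be different components of the same set $M_s$. If $S$ is not dense, it is adjacent to the dense stratum, and we define its {\em jump} as
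\[
\lambda(S)=\min\{\mu(S)-\mu(S')\mid S\to S'\}.
\]
We say that $S$ {\em splits off an $A_1$} if $\lambda(S)=1$. Indeed, the members of $S$ then have deformations with a critical point of Milnor number $\mu(S)-1$, and the remaining critical point has Milnor number $1$.

\begin{theorem}\label{thm:chain}
Let $S$ be a stratum of codimension $c>0$.
\begin{enumerate}
\item If $S\to S'$ and $\mu(S)-\mu(S')=\lambda(S)$, then
\[
c(S')=c-1,\qquad m(S')=m(S)+1-\lambda(S).
\]
In particular, $\lambda(S)\le m(S)+1$.
\item There is a chain of strata $S=S_c\to S_{c-1}\to\dots\to S_0$ with $c(S_i)=i$ for all $i$.
\item $S$ splits off an $A_1$ if and only if there is a stratum $S'$ with $S\to S'$ and $m(S')=m(S)$.
\end{enumerate}
\end{theorem}

\begin{proof}
There are finitely many strata in $J_k$. So we can choose $g\in S$ such that each stratum whose closure contains $g$ has all of $S$ in its closure.

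Let $T$ be any irreducible closed set through $g$. A dense open subset of $T$ lies in $M_{\mu(T)}$, so $T\subset\overline{S''}$ for some stratum $S''$ with $\mu(S'')=\mu(T)$. By the choice of $g$, we have $S''=S$ or $S\to S''$. Hence
\begin{equation}\label{eq:alternative}
\text{either}\quad T\subset\overline S\quad\text{or}\quad\mu(T)\le\mu(S)-\lambda(S).
\end{equation}

Now let $S\to S'$, and let $T_0\supset\dots\supset T_e$ be the chain of Proposition \ref{prop:jump} for $T_0=\overline{S'}$ and $g$. We have $e\ge1$. By \eqref{eq:alternative}, $T_e\subset\overline S$ and $\mu(T_{e-1})\le\mu(S)-\lambda(S)$. This gives
\begin{equation}\label{eq:steps}
1\le c-c(S')\le e\le\mu(S)-\mu(S')-\lambda(S)+1.
\end{equation}

In the situation of (1), the right-hand side of \eqref{eq:steps} equals $1$. So $c(S')=c-1$. The formula for $m(S')$ follows from the definition, and the bound for $\lambda(S)$ follows from $m(S')\ge0$. Statement (2) follows from (1) by induction on $c$.

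If $\lambda(S)=1$, then (1) provides a stratum $S'$ as in (3). Conversely, let $m(S')=m(S)$, that is, $c-c(S')=\mu(S)-\mu(S')$. Then \eqref{eq:steps} forces $\lambda(S)=1$.
\end{proof}

\begin{remark}
The chain in (2) passes through all codimensions, but in general not through all Milnor numbers. Gusein-Zade \cite{GZ} showed that there are complex plane curve singularities from which no $A_1$ can be split off. By (1), each skipped Milnor number corresponds to the loss of one modulus.
\end{remark}

\section{Splitting of Critical Points and Reduction Modulo $p$}\label{sec:sum}

So far we have followed only the critical point at the origin. In this section we take all critical points into account, and we allow the characteristic to change.

We fix $f\in\fm^2$ with finite Milnor number $\mu$, and an integer $k\ge3\mu$. Consider the unfolding
\begin{equation}\label{eq:unfolding}
F(t,x)=f(x)+\sum_{0\le|\alpha|\le k}t_\alpha x^\alpha
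\end{equation}
over $K[[t]]$, $t=(t_\alpha)$. The notation of Section \ref{sec:collisions} refers to the gradient of $F$ with respect to $x$.

\begin{lemma}\label{lem:single}
The set $\Delta=\{\fq\mid\nu(\fq)=1\}$ is closed of codimension $c(f)$ in $\Spec K[[t]]$. The subset of $\Delta$ on which the critical value vanishes is closed of codimension $c(f)+1$.
\end{lemma}

\begin{proof}
Introduce variables $y=(y_1,\dots,y_n)$. For $|\alpha|\le k$, let $s_\alpha\in K[[t,y]]$ be the coefficient of $x^\alpha$ in $F(t,x+y)-f(x)$. Since $s_\alpha\equiv t_\alpha\bmod\langle y\rangle$, we have $K[[t,y]]=K[[s,y]]$.

Let $\fa\subset K[[t,y]]$ be the ideal expressing that $F(t,x+y)-F(t,y)$ has no linear terms in $x$ and that its $k$--jet lies in $M_{\ge\mu}$. Its generators involve only the $s_\alpha$ with $\alpha\neq0$, and its height is $n+c(f)$. It contains the series $\frac{\partial F}{\partial x_i}(t,y)$. Hence $K[[t,y]]/\fa$ is a quotient of $B$, and is finite over $K[[t]]$.

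By Lemma \ref{lem:mult}, $V(\fa)\subset\Spec B$ is the set of critical points of multiplicity $\mu$. Its image in $\Spec K[[t]]$ is therefore $\Delta$. A finite morphism is closed and preserves dimensions, so the first claim follows. For the second, we add the generator $s_0=F(t,y)$ to $\fa$.
\end{proof}

Now let $V$ be a complete discrete valuation ring with uniformizer $\pi$, residue field $K$ and quotient field $L$. Let $\widetilde f\in V[[x]]$ reduce to $f$ modulo $\pi$. For $V=K[[\pi]]$ this is a one-parameter deformation of $f$. If $V$ has mixed characteristic, it is a lifting to characteristic zero.

Let $z_1,\dots,z_\nu$ be the critical points of $\widetilde f$ at the prime $(0)$, and put
\[
f_i=\widetilde f(x+z_i)-\widetilde f(z_i)\in\overline L[[x]].
\]

\begin{theorem}\label{thm:sum}
With the above notation,
\[
\sum_{i=1}^\nu\rmod(f_i)\le\rmod(f).
\]
\end{theorem}

\begin{proof}
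Set $\mu_i=\mu(f_i)$ and $c_i=c(f_i)$. We have $\sum\mu_i=\mu$. So, by Theorem \ref{thm:main}, the assertion is equivalent to
\begin{equation}\label{eq:codim}
c(f)\le\sum_{i=1}^\nu c_i+\nu-1.
\end{equation}
After a finite extension of $V$, we may assume that the $z_i$ have coordinates in $\pi V$. Consider the unfolding $\widetilde F=\widetilde f+\sum_{|\alpha|\le k}t_\alpha x^\alpha$ over $V[[t]]$. It reduces to \eqref{eq:unfolding} modulo $\pi$.

\smallskip
{\it Step 1. There is a prime $\fp\subset V[[t]]$ with $\height\fp\le\sum c_i$ and $\nu(\fp)=\nu$.}

Let $D=V[[t,y^{(1)},\dots,y^{(\nu)}]]$, where each $y^{(i)}$ is an $n$--tuple of variables. Let $\fb\subset D$ be the ideal expressing that, for each $i$, the series
\[
\widetilde F(t,x+z_i+y^{(i)})-\widetilde F(t,z_i+y^{(i)})
\]
has no linear terms in $x$ and has its $k$--jet in $M_{\ge\mu_i}$. This makes sense because the equations of $M_{\ge\mu_i}$ have integer coefficients. The ideal $\fb$ is contained in the prime $\mathfrak n=\langle t,y\rangle$, and the completion of $D_{\mathfrak n}$ is $L[[t,y]]$.

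The $k$--jets of these $\nu$ series define a morphism from $\Spec L[[t,y]]$ to an affine space $\A^N_L$. The closed point maps to an $L$--rational point $w$. The ideal $\fb$ defines the preimage of a closed subscheme $M\subset\A^N_L$ which has codimension $\sum(n+c_i)$ at $w$. Hence $L[[t,y]]/\fb L[[t,y]]$ is the quotient of $\widehat{\mathcal O}_{M,w}[[t,y]]$ by the $N$ equations of the graph. By Krull's theorem,
\[
\dim D_{\mathfrak n}/\fb D_{\mathfrak n}\ge\dim D_{\mathfrak n}-\sum_{i=1}^\nu(n+c_i).
\]
So there is a prime $\mathfrak P$ with $\fb\subset\mathfrak P\subset\mathfrak n$ and $\height\mathfrak P\le\nu n+\sum c_i$.

Modulo $\langle\pi,t\rangle$, the ring $D/\fb$ is a quotient of the $\nu$--th tensor power of $P/j(f)$. Thus $D/\mathfrak P$ is finite over $V[[t]]$, and $\fp=\mathfrak P\cap V[[t]]$ has height at most $\sum c_i$. The points $z_i+y^{(i)}$ are distinct modulo $\mathfrak P$, since they are distinct modulo $\mathfrak n$. They are critical points of multiplicities at least $\mu_i$. As $\sum\mu_i=\mu$, there are no others. Hence $\nu(\fp)=\nu$.

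\smallskip
{\it Step 2. Collision and reduction.} By Theorem \ref{thm:collision}\,(2), applied to $V[[t]]/\fp$, there is a prime $\fq\supset\fp$ with $\nu(\fq)=1$ and $\height\fq\le\sum c_i+\nu-1$. Let $\fq'$ be a minimal prime of $\fq+\langle\pi\rangle$. Then $\nu(\fq')=1$ and $\height\fq'\le\height\fq+1$. So $\fq'/\langle\pi\rangle$ is a prime of $K[[t]]$ which belongs to $\Delta$ and has height at most $\sum c_i+\nu-1$. Now \eqref{eq:codim} follows from Lemma \ref{lem:single}.
\end{proof}

\begin{corollary}\label{cor:reduction}
Let $g\in\langle x\rangle^2\subset\Z[[x]]$, and assume that the reduction $g_p\in\overline{\F}_p[[x]]$ has finite Milnor number. Then the modality of $g$ over $\C$ is at most $\rmod(g_p)$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:sum} with $V$ the ring of Witt vectors of $\overline{\F}_p$ and $\widetilde f=g$. The origin is one of the $z_i$. The modalities of $g$ over $\overline L$ and over $\C$ both equal its modality over $\overline{\mathbb Q}$.
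\end{proof}

The corollary does not require that $g$ and $g_p$ have the same Milnor number. Even when they do, the inequality may be strict: $x^{p+1}$ is simple over $\C$ and has modality $1$ in characteristic $p$. In Example \ref{exa:main}\,(2), a critical point of modality $2$ splits into two of modality $1$, so equality holds there in Theorem \ref{thm:sum}.

\section{Critical Values}\label{sec:values}

In this last section we compare our approach with Gabrielov's. We keep the unfolding \eqref{eq:unfolding}. Let
\[
T^\mu+\sigma_1T^{\mu-1}+\dots+\sigma_\mu,\qquad\sigma_i\in K[[t]],
\]
be the characteristic polynomial of multiplication by $F$ on $B$. Its roots are the critical values, and the $\sigma_i$ are the components of the {\em Lyashko--Looijenga map}.

Over $\C$, the non-splitting theorem says that $V(\sigma_1,\dots,\sigma_\mu)$ is contained in $\Delta$. By Example \ref{exa:main}\,(2), this is false in every positive characteristic. Nevertheless, the dimension of this set still determines the modality.

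\begin{theorem}\label{thm:values}
In arbitrary characteristic,
\[
\height\langle\sigma_1,\dots,\sigma_\mu\rangle=\mu-\rmod(f).
\]
In particular, $f$ has modality $0$ if and only if $\sigma_1,\dots,\sigma_\mu$ is a regular sequence.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:main}, the right-hand side equals $c(f)+1$. By Lemma \ref{lem:single}, the height is at most $c(f)+1$. So let $\fp$ be a prime containing the $\sigma_i$. We have to show that $\height\fp\ge c(f)+1$.

Apply Lemma \ref{lem:split} to $K[[t]]/\fp$. We obtain a finite extension $A'$ and critical points $z_1,\dots,z_\nu$ of $F$ with Milnor numbers $\mu_1,\dots,\mu_\nu$. All critical values are zero. We enlarge this family by letting the critical values move independently, while the critical points stay fixed.

Choose a linear form $\ell$ over $K$ such that the $\ell(z_j)$ are distinct. By the Chinese remainder theorem, there are $b\in A'\smallsetminus\{0\}$ and polynomials $q_1,\dots,q_\nu\in A'[T]$ such that, over $\Quot(A')$,
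\[
q_i\equiv b\,\delta_{ij}\mod(T-\ell(z_j))^{\mu_j+2}\qquad\text{for all }i,j.
\]
They can be chosen of degree less than $\sum(\mu_j+2)\le3\mu\le k$. For $0\le r\le\nu$, consider
\[
F_r=F+\sum_{i=1}^ra_i\,q_i(\ell(x))
\]
over $A'[[a_1,\dots,a_r]]$. By the bound on the degrees, $F_r$ is induced from \eqref{eq:unfolding} by a local homomorphism $K[[t]]\to A'[[a_1,\dots,a_r]]$. Let $\fp_r$ be its kernel. Then
\[
\fp=\fp_0\supset\fp_1\supset\dots\supset\fp_\nu.
\]

By Lemma \ref{lem:mu}\,(2), $F_r$ has Milnor number $\mu_j$ at $z_j$. As $\sum\mu_j=\mu$, it has no other critical points, so $\nu(\fp_r)=\nu$. Its value at $z_j$ is $ba_j$ for $j\le r$, and $0$ for $j>r$. Thus the number of critical points with non-zero value at $\fp_r$ is $r$. It follows that the $\fp_r$ are distinct, and that $\height\fp_\nu\le\height\fp-\nu$.

Finally, Theorem \ref{thm:collision}\,(2) gives a prime $\fq\supset\fp_\nu$ in $\Delta$ with
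\[
\height\fq\le\height\fp_\nu+\nu-1\le\height\fp-1.
\]
By Lemma \ref{lem:single}, $\height\fq\ge c(f)$. This completes the proof.
\end{proof}

\begin{thebibliography}{SGA2}

\bibitem[Ar]{Ar} V.\,I. Arnold, {\it Arnold's Problems}, Springer, Berlin, and PHASIS, Moscow, 2004.

\bibitem[BS]{BS} M.\,P. Brodmann and R.\,Y. Sharp, {\it Local Cohomology}, 2nd ed., Cambridge University Press, 2013.

\bibitem[Ga]{Ga} A.\,M. Gabrielov, {\it Bifurcations, Dynkin diagrams, and modality of isolated singularities}, Funct. Anal. Appl. {\bf 8} (1974), 94--98.

\bibitem[GL]{GL} T. Gaffney and R. Lazarsfeld, {\it On the ramification of branched coverings of $\mathbb P^n$}, Invent. Math. {\bf 59} (1980), 53--58.

\bibitem[GN]{GN} G.-M. Greuel and H.\,D. Nguyen, {\it Right simple singularities in positive characteristic}, J. Reine Angew. Math. {\bf 712} (2016), 81--106.

\bibitem[GP]{GP} G.-M. Greuel and T.\,H. Pham, {\it On finite determinacy for matrices of power series}, Math. Z. {\bf 290} (2018), 759--774.

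\bibitem[GZ]{GZ} S.\,M. Gusein-Zade, {\it On singularities from which an $A_1$ can be split off}, Funct. Anal. Appl. {\bf 27} (1993), 57--59.

\bibitem[La]{La} F. Lazzeri, {\it A theorem on the monodromy of isolated singularities}, in: Singularit\'es \`a Carg\`ese, Ast\'erisque {\bf 7--8} (1973), 269--275.

\bibitem[Le]{Le} L\^e D\~ung Tr\'ang, {\it Une application d'un th\'eor\`eme d'A'Campo \`a l'\'equisingularit\'e}, Indag. Math. {\bf 35} (1973), 403--409.

\bibitem[Ma]{Ma} H. Matsumura, {\it Commutative Ring Theory}, Cambridge University Press, 1986.

\bibitem[Ng1]{Ng1} H.\,D. Nguyen, {\it The right classification of univariate power series in positive characteristic}, J. Singul. {\bf 10} (2014), 235--249.

\bibitem[Ng2]{Ng2} H.\,D. Nguyen, {\it Right unimodal and bimodal singularities in positive characteristic}, Int. Math. Res. Not. IMRN (2019), no.~6, 1612--1641.

\bibitem[SGA2]{SGA2} A. Grothendieck, {\it Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux}, North-Holland, Amsterdam, 1968.

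\bibitem[To]{To} J.-C. Tougeron, {\it Id\'eaux de fonctions diff\'erentiables}, Springer, Berlin, 1972.

\end{thebibliography}

\end{document}
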